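\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\del}[1]{\frac{\partial}{\partial #1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CS}{\mathrm{CS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exem}[theorem]{Example}

\title[Vector fields without separatrices]{Vector fields without separatrices on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot showed that a complete holomorphic vector field on a normal surface that has no separatrix through some point comes from a Kato surface. We prove that the germ at this point is already constrained by one solution. If a single non-constant solution passing near the point has at most~$N$ determinations, the germ is a covering of degree at most~$N$ of a germ coming from a Kato surface. We also settle the existence problem when nothing is assumed about the solutions. A normal surface singularity carries a holomorphic vector field with an isolated zero and no separatrix if and only if the dual graph of its resolution has a cycle.
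\end{abstract}

\maketitle

\section{Introduction}

A \emph{separatrix} of a holomorphic foliation on a complex surface is a germ of analytic curve tangent to the foliation. Camacho and Sad proved that a separatrix passes through every point of a smooth surface~\cite{CS}. On a normal surface, Camacho reached the same conclusion at the singular points whose resolution has a tree as dual graph, and gave examples of foliations without separatrices on other singularities~\cite{Ca}. A further criterion, for foliations without saddle-nodes, is due to Santos~\cite{Sa}. G\'omez-Mont asked whether the foliations generated by a vector field with an isolated zero always have a separatrix (see~\cite[\S1]{G1}).

Guillot observed that they do not~\cite{G1}. Some intermediate Kato surfaces carry a non-trivial holomorphic vector field, and contracting the rational curves of such a surface produces a vector field with an isolated zero and no separatrix. We call its germ at this zero a \emph{Kato germ}. The main theorem of~\cite{G1} says that there are no other examples among complete vector fields. Its local version says that there are no others among the germs all of whose solutions are single-valued. This leaves two questions: \emph{how much of the hypothesis on the solutions is needed, and what happens in its absence?}\\

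For the first question, one solution is enough, and it may be multivalued. We say that the germ of a vector field~$X$ at a point~$p$ of a normal surface \emph{covers a Kato germ with degree~$d$} if it is sent to a Kato germ by a finite map of degree~$d$ that is unramified away from~$p$.

\begin{theorema}
Let~$X$ be a holomorphic vector field on a normal complex surface~$S$, and suppose that the foliation it induces has no separatrix through~$p\in S$. There is a neighborhood~$U$ of~$p$ such that, for every~$N\geq1$, if one non-constant solution of~$X$ passing through~$U$ has at most~$N$ determinations, then the germ of~$X$ at~$p$ covers a Kato germ with degree at most~$N$. In particular, if one such solution is single-valued, for instance entire, the germ of~$X$ at~$p$ is a Kato germ.
\end{theorema}

Conversely, a covering of degree~$d$ of a Kato germ has no separatrix, and its solutions near~$p$ have at most~$d$ determinations. Theorem~A thus characterizes these coverings. They need not be Kato germs themselves (Example~\ref{double}).

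One entire solution cannot make~$S$ compact, since we may delete a point from another orbit. The next result gives two global conclusions that do hold. The first one weakens the completeness hypothesis in Guillot's theorem.

\begin{theoremb}
Let~$S$, $X$, $p$ and~$U$ be as in Theorem~A, with~$S$ connected.
\begin{enumerate}
\item If the real trajectories of~$X$ issued from some neighborhood of~$p$ are defined for all positive times, the minimal resolution of~$S$ at~$p$ is a Kato surface.
\item If~$S$ has a non-constant holomorphic function, no non-constant entire solution of~$X$ passes through~$U$.
\end{enumerate}
\end{theoremb}

For the second question, we show that Camacho's theorem is the only obstruction, whatever the analytic type of the singularity.

\begin{theoremc}
For a normal surface singularity~$(S,p)$, the following are equivalent:
\begin{enumerate}
\item The dual graph of a resolution with simple normal crossings has a cycle.
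\item There is a foliation on~$(S,p)$ without separatrices.
\item There is a holomorphic vector field on~$(S,p)$ with an isolated zero at~$p$ and without separatrices, either convergent or formal.
\end{enumerate}
\end{theoremc}

The new implication is (1)$\Rightarrow$(3). It determines the singularities for which G\'omez-Mont's question has a negative answer. Among them are hypersurfaces such as the cusp $x^4+y^4+z^4+xyz=0$.\\

The work closest to Theorem~A, besides~\cite{G1}, is~\cite{G2}, where Guillot studies meromorphic vector fields on compact K\"ahler surfaces having one single-valued solution. Both articles build on that of Guillot and Rebelo~\cite{GR}, from which we take the idea that a bound on the determinations restricts the holonomy. Our proof counts determinations at different scales and then identifies them by means of symmetric functions, in the spirit of Painlev\'e's treatment of first-order equations~\cite{Pa}. It ends by applying Guillot's theorem to the quotient, so we use that theorem and do not reprove it. In Theorem~C, separatrices are removed by placing Jordan blocks on the exceptional divisor, a device that G\'omez-Mont and Luengo used in~$(\CC^3,0)$~\cite{GL}. Vector fields with prescribed singular points on an irreducible exceptional curve are constructed, for another purpose, in~\cite{Co}.\\

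Section~\ref{sec:gen} fixes the setting and shows that all the leaves near~$p$ accumulate at~$p$. Section~\ref{sec:hol} describes the resolution in the presence of solutions with finitely many determinations. Theorems~A, B and~C are proved in Sections~\ref{sec:kato}, \ref{sec:global} and~\ref{sec:cycles}. For the standard facts on reduced singularities and on the Camacho-Sad index we refer to~\cite{Br} and~\cite{IY}.

\section{Generalities}\label{sec:gen}

\subsection{Determinations of a solution}

A non-constant orbit~$L$ of a holomorphic vector field~$X$ carries the form~$dt$ defined by $dt(X)=1$. The \emph{time} of a path in~$L$ is the integral of this form. The \emph{graph} of the solution through~$\xi\in L$ is the Riemann surface
$$\widehat L=\{(\eta,t)\in L\times\CC\;;\ \text{some path in~$L$ from~$\xi$ to~$\eta$ has time~$t$}\}.$$
It is a covering of~$L$, and $t:\widehat L\to\CC$ is a local biholomorphism. Changing~$\xi$ only translates~$t$.

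The solution, or the orbit, has \emph{at most~$N$ determinations} if the fibers of~$t$ have at most~$N$ points. Equivalently, the paths of time zero issued from any given point of~$L$ have at most~$N$ endpoints. This property is preserved when~$X$ is restricted to an open subset. For $N=1$, the solution is \emph{single-valued}. Entire solutions are single-valued, and~$X$ is \emph{semicomplete} if all of its solutions are~\cite{Re}.

We will use the following result. References to~\cite{G1} follow the numbering of its arXiv version.

\begin{theorem}[Guillot, {\cite[Thms.~10 and~A]{G1}}]\label{guillot}
Let~$X$ be a holomorphic vector field on a connected normal surface~$S$ whose foliation has no separatrix through a singular point~$p$. If~$X$ is semicomplete near~$p$, its germ at~$p$ is a Kato germ. If~$X$ is complete, the minimal resolution of~$S$ at~$p$ is a Kato surface.
\end{theorem}

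\subsection{Resolutions}

Until the end of Section~\ref{sec:global}, $X$ is a holomorphic vector field on~$S$ whose foliation~$\FF$ has no separatrix through~$p$. By the theorem of Camacho and Sad, $p$ is a singular point of~$S$.

The vector field lifts holomorphically to the minimal resolution~\cite[Prop.~2]{G1}, and it remains holomorphic when one of its zeros is blown up. Every exceptional curve is invariant by~$\FF$, since otherwise there would be separatrices. By Seidenberg's theorem, we obtain a resolution~$(M,D)$ of a neighborhood of~$p$ on which~$X$ is holomorphic, $\FF$ is reduced and~$D$ has simple normal crossings. Its intersection form is negative definite, and its dual graph~$\Gamma$ has a cycle~\cite{Ca}.

The singular points of~$D$, or \emph{corners}, are singular points of~$\FF$. Any other singular point of~$\FF$ on~$D$ has a formal separatrix transverse to~$D$, which must diverge. It is thus a saddle-node whose strong separatrix lies in~$D$, and the Camacho-Sad index of~$D$ at this point vanishes. A singular point is a \emph{saddle} if the ratio of its eigenvalues is a negative real number.

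Write the divisor of zeros of~$X$ as $\sum a_CC+H$, where~$C$ runs over the components of~$D$. No branch of~$H$ meeting~$D$ is invariant by~$\FF$. After further blowups, we may suppose that the support of~$H$ is smooth and meets~$D$ transversely at regular points of~$\FF$. The orbits of~$X$ near~$D$ are the leaves in~$M\setminus D$, deprived of their points in~$H$.

Let~$C^\circ$ be the complement in~$C$ of~$H$ and of the singular points of~$\FF$. We fix a transversal~$T_C$ at a point of~$C^\circ$, with a coordinate~$z$ vanishing on~$C$.

\begin{lemma}\label{orderzero}
If $a_C=0$, the restriction of~$X$ to~$C$ has exactly one zero, which is double.
\end{lemma}

\begin{proof}
We argue as in~\cite[\S3]{G1}. The restriction is a non-trivial vector field that vanishes at the corners of~$C$. Hence~$C$ is rational, and there are either two simple zeros or a double one.

Suppose that there are two simple zeros. If~$C'$ meets~$C$, then $a_{C'}=0$, since otherwise the zero at~$C\cap C'$ would be multiple. Thus~$C'$ has either two simple zeros or only one corner. By connectedness, all the components have order zero and at most two corners, and~$\Gamma$ reduces to a cycle $C_1,\ldots,C_r$. Let~$\lambda_i\neq0$ be the eigenvalue of~$X|_{C_i}$ at the corner leading to~$C_{i+1}$. The eigenvalue at the other corner is~$-\lambda_i$, and the Camacho-Sad formula gives $\lambda_{i-1}+C_i^2\lambda_i+\lambda_{i+1}=0$. This is impossible, since the intersection form is non-degenerate.
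\end{proof}

\subsection{Accumulation of leaves}

In suitable coordinates at a saddle, $\FF$ is generated by
$$x(1+\cdots)\del{x}-y(\kappa+\cdots)\del{y},\qquad\kappa>0,$$
and the index of $\{y=0\}$ is~$-\kappa$. Along the real flow, $\log|x|$ and~$\log|y|$ vary at rates close to~$1$ and~$-\kappa$. Hence the leaves that approach the saddle approach both separatrices. Moreover, a leaf that passes at distance~$\delta$ from a given regular point of $\{y=0\}$ passes at distance $\delta^{1/\kappa+o(1)}$ from a given regular point of $\{x=0\}$.

The following lemma is related to the results of Camacho and Rosas~\cite{CR}.

\begin{lemma}\label{spread}
A leaf in~$M\setminus D$ that passes close enough to a singular point other than a saddle accumulates on~$D$. If the closure of a union of leaves in~$M\setminus D$ meets~$D$, and if all the corners in this closure are saddles, then the closure contains~$D$.
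\end{lemma}

\begin{proof}
A non-degenerate singular point that is not a saddle is a sink of the real flow of some generator of~$\FF$, so it lies in the closure of every nearby leaf.

We claim that the leaves passing near a saddle-node accumulate on its strong separatrix. In Dulac's coordinates, $\FF$ is given by $x^{k+1}dy=g(x,y)\,dx$, with $k\geq 1$ and $g(0,y)=y$. Choose~$r$ such that $|\partial g/\partial y-1|<1/2$ for $|x|,|y|\leq r$. The holonomy of $\{x=0\}$ is tangent to the identity and non-trivial. By the Leau-Fatou theorem, if~$\epsilon$ is small, every leaf meeting $\{|x|\leq\epsilon,\ |y|=r\}$ accumulates on $\{x=0\}$.

Consider a leaf through a point with $0<|x|<\epsilon$ and $|y|<r$ that does not meet this set. It gives a solution~$y(x)$ that continues along every path in $0<|x|<\epsilon$, with $|y|<r$. The difference~$\delta$ of two of its branches satisfies $x^{k+1}\delta'=\tilde g\delta$, with $\Re\tilde g>1/2$. Unless it vanishes, $\delta$ is unbounded as $x\to0$ along a ray where $x^k<0$. Hence~$y(x)$ is single-valued and bounded, and its graph is a convergent separatrix. The leaf thus lies in~$D$. This proves the claim and the first assertion.

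In the second assertion, the closure contains a component as soon as it contains one of its regular points. By the above, it also contains the components through any of its singular points. We conclude by the connectedness of~$D$.
\end{proof}

A \emph{walk} is a sequence $C_0,q_1,C_1,\ldots,q_r,C_r$ in which the corner~$q_i$ joins the components~$C_{i-1}$ and~$C_i$. When the corners are saddles, its \emph{weights} are
$$w_0=1,\qquad w_i=-w_{i-1}/\CS(\FF,C_{i-1},q_i).$$
A leaf through a small $z\in T_{C_0}$ can follow the walk, and it then meets~$T_{C_i}$ at distance $|z|^{w_i+o(1)}$ from~$C_i$. The next lemma is essentially Camacho's argument (see also~\cite[\S3]{Sa}).

\begin{lemma}\label{walk}
If all the corners are saddles, every component is the base of a closed walk with $w_r>1$.
\end{lemma}

\begin{proof}
Reversing a closed walk inverts~$w_r$, and~$\Gamma$ is connected, so it suffices to find one closed walk with $w_r\neq1$. If there is none, the walks issued from a fixed component assign to each~$C$ a well-defined weight~$w(C)$. For $Z=\sum w(C)^{-1}C$, the Camacho-Sad formula gives
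$$w(C)\,Z\cdot C=C^2-\sum_{q}\CS(\FF,C,q)=0$$
for every~$C$, which is impossible.
\end{proof}

\begin{prop}\label{accumulate}
Every leaf that passes close enough to~$p$ accumulates at~$p$.
\end{prop}

\begin{proof}
Otherwise, the union of the leaves in~$M\setminus D$ that do not accumulate on~$D$ has a point of~$D$ in its closure. By Lemma~\ref{spread}, all the singular points in this closure are saddles, and the closure contains~$D$. Some of these leaves thus meet a given~$T_C$ arbitrarily close to~$C$. By following repeatedly the closed walk of Lemma~\ref{walk}, we see that they accumulate on~$C$, a contradiction.
\end{proof}

Theorem~A is therefore a consequence of the following statement.

\begin{theorem}\label{local}
If the union~$\Lambda$ of the non-constant orbits having at most~$N$ determinations accumulates at~$p$, the germ of~$X$ at~$p$ covers a Kato germ with degree at most~$N$.
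\end{theorem}

In Sections~\ref{sec:hol} and~\ref{sec:kato} we assume its hypothesis, and we view~$\Lambda$ in~$M$.

\section{Determinations and holonomy}\label{sec:hol}

Near a corner, let~$x$ and~$y$ be coordinates in which $D=\{xy=0\}$. We may write $X=x^ay^bY$, where~$Y$ has an isolated zero, with eigenvalues~$\lambda_x$ and~$\lambda_y$. The corner is \emph{logarithmic} if $a,b>0$ and $a\lambda_x+b\lambda_y=0$. It is \emph{integrable} if there are coordinates in which
\begin{equation}\label{integrable}
X=x^ay^b\left(mx\del{x}-ny\del{y}\right),\qquad \mu=am-bn\neq0,
\end{equation}
with~$m$ and~$n$ positive and relatively prime. In both cases it is a saddle.

At an integrable corner, the leaves in a small bidisk are the annuli $\{x^ny^m=\zeta\}$, which we call \emph{plaques}. The function $-(\mu x^ay^b)^{-1}$ is a primitive of~$dt$, and it maps each plaque onto a round annulus.

\begin{lemma}\label{corners}
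Every corner is integrable or logarithmic, and~$\Lambda$ accumulates at every point of~$D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{spread}, it suffices to prove the first assertion for a corner~$q$ at which~$\Lambda$ accumulates. Let $F=x^ay^b$ and $g=(Y\cdot F)/F$. This function is holomorphic, and $g(q)=a\lambda_x+b\lambda_y$.

Suppose that $g(q)=0$. We cannot have $a=b=0$, for~$X$ would have a simple zero on a component of~$D$, against Lemma~\ref{orderzero}. If~$q$ were a saddle-node, the order of~$X$ along the weak separatrix would vanish, and the restriction of~$X$ to it would have a zero of order at least three. The same lemma excludes this. Hence~$q$ is logarithmic.

Suppose now that $g(q)\neq0$, and let~$\varphi_s$ be the flow of~$Y$. For $\xi\notin D$, the time of the path $\varphi_s(\xi)$, $s\in[0,\sigma]$, is $G(\sigma,\xi)/F(\xi)$, where
$$G(\sigma,\xi)=\int_0^\sigma\exp\left(-\int_0^sg(\varphi_r(\xi))\,dr\right)ds.$$
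The function $G(\sigma,q)=(1-e^{-g(q)\sigma})/g(q)$ has simple zeros at the points $2\pi ij/g(q)$, $j\in\mathbf Z$. There are thus holomorphic germs $\sigma_0,\ldots,\sigma_N$, with distinct values at~$q$, such that $G(\sigma_j(\xi),\xi)=0$.

For $\xi\in\Lambda$, two of the points $\varphi_{\sigma_j(\xi)}(\xi)$ coincide. No germ of curve at~$q$ contains the germ of~$\Lambda$, since one of its branches would be a separatrix not contained in~$D$. Hence two of these points coincide identically. This gives a holomorphic germ~$\sigma$, with $\sigma(q)\neq0$, such that $\varphi_{\sigma(\xi)}(\xi)=\xi$, and the corresponding loops have time zero.

The periods of a non-constant orbit are isolated, so~$\sigma$ is constant on the orbits. Thus~$\sigma Y$ generates an action of the circle, which can be linearized by averaging. Since~$q$ is an isolated and reduced singular point, in suitable coordinates~$X$ is the product of~\eqref{integrable} by a unit~$v$. Write $1/v=\sum v_{ij}x^iy^j$. Since~$dt$ has no periods on the plaques, $v_{ij}=0$ whenever $m(i-a)=n(j-b)$. Hence~$dt$ has the primitive
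$$\sum\frac{v_{ij}\,x^{i-a}y^{j-b}}{m(i-a)-n(j-b)}=-\frac{e^{\psi}}{\mu x^ay^b},$$
with~$\psi$ holomorphic. The coordinates $(xe^{-m\psi/\mu},ye^{n\psi/\mu})$ leave~$x^ny^m$ unchanged and absorb the factor~$e^\psi$. In them, $X$ is~\eqref{integrable}.
\end{proof}

The \emph{levels} of a walk are the numbers $\rho_i=a_{C_i}w_i$. Two successive levels are equal when the corner between them is logarithmic. By Lemma~\ref{orderzero}, $a_C>0$ for the components of a cycle. By Lemma~\ref{walk}, every component is then the origin of walks that reach arbitrarily high levels.

\begin{lemma}\label{escape}
Consider a walk whose corners are all integrable, and numbers~$\rho'$ and~$\rho''$ such that
$$\max_{i<r}\rho_i<\rho'<\rho''<\rho_r.$$
There is a constant~$B$ with the following property. From each point~$(z,t_0)$ of a graph~$\widehat L$, with $z\in T_{C_0}$ small enough, following the walk leads to a lift $A(z,t_0)\subset\widehat L$ of a plaque at~$q_r$ such that:
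\begin{enumerate}
\item on~$A(z,t_0)$, the function~$t$ takes every value satisfying $|z|^{-\rho'}\leq|t-t_0|\leq|z|^{-\rho''}$;
\item each lifted plaque arises from at most~$B$ points~$(z,t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cross each corner within a plaque, and go from one corner to the next by lifting a fixed path in~$C_i^\circ$. Along this path, the distance to~$C_i$ is comparable to~$|z|^{w_i}$, so the time spent is $O(|z|^{-\rho_i})$. On the plaque at~$q_i$, the primitive $-(\mu x^ay^b)^{-1}$ ranges over an annulus centered at~$0$ whose radii are comparable to $|z|^{-\rho_{i-1}}$ and~$|z|^{-\rho_i}$. This proves~(1).

The holonomies along the fixed paths are injective, and a lifted plaque has a bounded number of points over the transversal through which it is entered. This proves~(2).
\end{proof}

To a loop~$\gamma$ in~$C^\circ$, based at the foot of~$T_C$, we associate its holonomy~$h_\gamma$ and the time~$\tau_\gamma(z)$ of its lift from~$z$ to~$h_\gamma(z)$. The germ~$\tau_\gamma$ is meromorphic, with a pole of order at most~$a_C$. We say that~$C$ is \emph{of finite type} if there are only finitely many pairs~$(h_\gamma,\tau_\gamma)$. In this case the holonomy group is finite. Moreover, $h_\gamma=\mathrm{id}$ implies $\tau_\gamma=0$, since then $\tau_{\gamma^j}=j\tau_\gamma$.

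A component $C=\{y=0\}$ through a logarithmic corner is not of finite type. Indeed, along the lifts of a small loop around the corner,
$$dt=z^{-b}\bigl(v(x)+O(z)\bigr)\frac{dx}{x},$$
with~$v$ holomorphic and $v(0)\neq0$. The powers of the loop thus have pairwise distinct~$\tau$.

\begin{prop}\label{finite}
Every component of~$D$ is of finite type.
\end{prop}

\begin{proof}
Suppose the contrary. Among the walks that start at a component not of finite type and satisfy $\rho_r>\rho_0$, choose a shortest one. Then $\rho_i\leq\rho_0$ for $i<r$. The components $C_1,\ldots,C_{r-1}$ are of finite type, for otherwise we could start the walk at one of them. It follows that $q_1,\ldots,q_{r-1}$ are not logarithmic. Neither is~$q_r$, since $\rho_r>\rho_{r-1}$. We may therefore apply Lemma~\ref{escape}, with $\rho_0<\rho'<\rho''<\rho_r$.

Choose $NB+1$ loops in~$C_0^\circ$ with distinct pairs $(h_\gamma,\tau_\gamma)$, and take a small $z\in\Lambda\cap T_{C_0}$. The points $(h_\gamma(z),\tau_\gamma(z))$ of the graph of the solution through~$z$ are distinct, so they lead to at least~$N+1$ disjoint lifted plaques. Now $|h_\gamma(z)|$ is comparable to~$|z|$, and $\tau_\gamma(z)=O(|z|^{-\rho_0})$. Hence~$t$ takes the value $|z|^{-(\rho'+\rho'')/2}$ on each of these plaques. This contradicts $z\in\Lambda$.
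\end{proof}

\begin{prop}\label{structure}
All the singular points of~$\FF$ on~$D$ are integrable corners, and~$H$ does not meet~$D$. Each component~$C$ has a neighborhood~$W_C$ carrying
\begin{itemize}
\item a holomorphic first integral~$z_C$, vanishing exactly on~$D\cap W_C$, whose fibers over small non-zero values are connected;
\item a meromorphic function~$t_C$, with poles only on~$D$, such that $X\cdot t_C=1$.
\end{itemize}
At a corner of~$C$ and~$C'$, $z_C$ is a holomorphic function of $\zeta=x^ny^m$, and $t_C-t_{C'}$ is a meromorphic one.
\end{prop}

\begin{proof}
Proposition~\ref{finite} excludes the logarithmic corners. It also excludes the saddle-nodes, whose strong holonomy has infinite order.

Choose~$z$ so that the holonomy group of~$C$ consists of the rotations of order dividing~$d_C$. As in~\cite{MM}, $z^{d_C}$ extends along the leaves to a first integral~$z_C$ near the regular part of~$C$. Near a corner, this function is invariant under the local holonomy. It is thus a function of~$\zeta$, and extends to a bidisk. We let~$W_C$ be the union of these bidisks and of a tubular neighborhood of the rest of~$C$. Each fiber of~$z_C$ is connected, since it meets~$T_C$ in one orbit of the holonomy group.

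The loops with trivial holonomy have time zero, so~$dt$ is exact on each fiber deprived of~$H$. Let~$t_C$ be the primitive whose values at the~$d_C$ points on~$T_C$ add up to zero. On~$T_C$ it is minus the average of the finitely many~$\tau_\gamma$, so it is meromorphic there. It is then meromorphic near the regular part of~$C$, with poles only on~$D\cup H$. Near a corner it differs from $-(\mu x^ay^b)^{-1}$ by a first integral, which is a meromorphic function of~$\zeta$.

It remains to exclude~$H$. Suppose that it meets~$C$. Then~$t_C$ has a pole on every fiber of~$z_C$ close to~$C$, and takes on it all sufficiently large values. Start from a small $z\in\Lambda\cap T_C$ and follow~$N$ times a closed walk with $w_r>1$. We find $N+1$ distinct fibers in one orbit. Every sufficiently large time is attained over each of them, which contradicts $z\in\Lambda$.
\end{proof}

\section{Coverings of Kato germs}\label{sec:kato}

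In this section we prove Theorem~\ref{local}. We cut the orbits near~$D$ into compact pieces and count the determinations that can be reached through a bounded number of them. We will show that this count is the same at all the points near~$p$, and then identify these determinations.

\subsection{Pieces and blocks}

At each corner of~$C$, use the coordinates~\eqref{integrable}, with $C=\{y=0\}$, and remove from~$W_C$ the region $|x|<|y|$. A \emph{piece over~$C$} is what remains of a fiber of~$z_C$ over a small non-zero value. It is a compact connected bordered surface. Each of its boundary circles is shared with one piece over an adjacent component, called a \emph{neighbor}, and is mapped by~$t_C$ onto a round circle.

The pieces cover a punctured neighborhood of~$p$. The \emph{height} of a piece~$P$ over~$C$ is $u(P)=-\log|z_C(P)|$. It tends to infinity exactly when~$P$ tends to~$p$, and we say that~$P$ is \emph{deep} when~$u(P)$ is large.

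Since~$dt$ is exact on the pieces, they lift to the graphs~$\widehat L$. From now on we work with these lifts, and keep the same terminology. There is a constant $c>1$ such that every sufficiently deep piece~$P$ has the following properties.
\begin{enumerate}
\item[(P1)] The heights of its neighbors lie between $u(P)/c$ and~$c\,u(P)$.
\item[(P2)] The diameter of~$t(P)$ is at most~$e^{c\,u(P)}$.
\item[(P3)] On the union of~$P$ and its neighbors, $t$ takes every value at distance at most~$e^{u(P)/c}$ from~$t(P)$.
\end{enumerate}
The first holds because~$z_C$ and~$z_{C'}$ are both comparable to powers of~$\zeta$ at a corner. The second holds because~$z_C^jt_C$ is holomorphic for some~$j$. For the third, enlarge~$P$ by the collars $|x|\leq|y|\leq2|x|$ of its boundary circles. Each collar is mapped by~$t$ onto a round annulus whose width is comparable to $|x^ay^b|^{-1}$. Since $a+b>0$, this width exceeds~$e^{u(P)/c}$ for a suitable~$c$. A solution issued from~$P$ and continued along a segment of this length stays in the enlarged piece, which is compact.

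An \emph{$\ell$-block} is a connected union of at most~$\ell$ pieces of a graph. Its \emph{valence} is the largest number of its points having the same time. For fixed~$\ell$, by~(P1), all the pieces of an $\ell$-block are deep as soon as one of them is.

\begin{lemma}\label{valence}
There are integers $\nu\leq N$ and~$\ell_0$ such that:
\begin{enumerate}
\item for every~$\ell$, the sufficiently deep $\ell$-blocks have valence at most~$\nu$;
\item every sufficiently deep piece belongs to an $\ell_0$-block of valence~$\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, for some~$\ell$, there are arbitrarily deep $\ell$-blocks containing~$k$ distinct points $\xi_1,\ldots,\xi_k$ with the same time. We will show that every sufficiently deep piece belongs to a block of bounded size and valence at least~$k$. Since~$\Lambda$ contains arbitrarily deep pieces, this gives $k\leq N$, and we may take for~$\nu$ the largest such~$k$.

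Take a sequence of these blocks tending to~$D$. Passing to a subsequence, we may suppose that~$\xi_j$ lies in a piece over a fixed component~$C_j$ and converges in~$M$ to a point $\xi_j^\infty\in C_j$. We may also suppose that the chain of pieces joining~$\xi_1$ to~$\xi_j$ follows a fixed walk. Let $\zeta=(\zeta_1,\ldots,\zeta_e)$ list the values of the local first integrals~$x^ny^m$ on all the circles crossed by these chains. They tend to zero.

The points $(\xi,\zeta)\in M^k\times\CC^e$ satisfy two kinds of equations. The first say that the successive points and circles of each chain lie on the same fiber of the appropriate~$z_C$. The second say that the total time of each chain vanishes. By Proposition~\ref{structure}, after clearing denominators, these are holomorphic equations near~$(\xi^\infty,0)$. Conversely, consider a nearby solution such that
\begin{equation}\label{generic}
\xi_j\notin D,\qquad\zeta_i\neq0,\qquad\xi_i\neq\xi_j\ \text{ for }i\neq j.
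\end{equation}
It gives~$k$ distinct points with the same time in a block of bounded size.

By the curve selection lemma, there is a holomorphic arc $(\xi(s),\zeta(s))$ of solutions through $(\xi^\infty,0)$ that satisfies~\eqref{generic} for $s\neq0$. The function $z_{C_1}(\xi_1(s))$ is non-constant and vanishes at~$0$, so it takes all small values. This proves our assertion for the pieces over~$C_1$. Every other deep piece is joined to one of these by a chain of bounded length.
\end{proof}

\subsection{The case $\nu=1$}

\begin{prop}\label{nested}
If $\nu=1$, then~$X$ is semicomplete near~$p$. Moreover, the solution through any point close enough to~$p$ continues onto arbitrarily large circles surrounding $t=0$ without leaving a given neighborhood of~$p$.
\end{prop}

\begin{proof}
On a deep piece~$P$, the function~$t$ is injective. Hence~$t(P)$ is a closed round disk~$\Delta(P)$ deprived of some open round disks with disjoint closures, its \emph{holes}. Call the neighbor along the outer circle the \emph{parent} of~$P$. Since~$t$ is a local biholomorphism, $\Delta(P)$ is the closure of a hole of the parent, and~$P$ is the parent of all of its other neighbors.

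Let two points of a graph with the same time be joined by a path that stays close to~$p$. Take a shortest chain $P_0,\ldots,P_r$ of deep pieces, each a neighbor of the next, with the first point in~$P_0$ and the second in~$P_r$. Each piece has only one parent, so the chain goes up from child to parent until some~$P_j$, and then goes down.

If $0<j<r$, the two times lie in the disjoint disks~$\Delta(P_{j-1})$ and~$\Delta(P_{j+1})$, which is absurd. If $j=r>0$, the common time lies in $\Delta(P_{r-1})\cap t(P_r)$, the boundary of~$\Delta(P_{r-1})$. This forces $r=1$ and puts the first point in~$P_1$, against minimality. The case $j=0<r$ is symmetric. Hence $r=0$, and the two points coincide. This proves that~$X$ is semicomplete near~$p$.

By~(P3), the radius of the disk of the parent of~$P$ exceeds that of~$\Delta(P)$ by at least~$e^{u(P)/c}$. By~(P2) and induction, all the ancestors of a very deep piece~$P$ have height at least~$u(P)/c^2$, and their radii tend to infinity. Their outer circles prove the last assertion.
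\end{proof}

\subsection{The general case}

The next two lemmas will prevent determinations from being lost as we move along an orbit.

\begin{lemma}\label{heights}
For every~$\ell$, if two pieces~$P$ and~$P'$ of a sufficiently deep $\ell$-block contain points with the same time, then $u(P')\leq c^{\ell_0+3}u(P)$.
\end{lemma}

\begin{proof}
Let $u=u(P)$, and let $Q_0\supset P$ be an $\ell_0$-block on which~$t$ takes some value~$t_0$ at~$\nu$ points. The heights in~$Q_0$ are at most~$c^{\ell_0}u$. By~(P2), the diameter of~$t(Q_0)$ is at most $\exp(c^{\ell_0+2}u)$ for large~$u$.

If $u(P')>c^{\ell_0+3}u$, then by~(P3) the value~$t_0$ is also taken on~$P'$ or on one of its neighbors. That piece has height greater than $c^{\ell_0+2}u$, so it does not meet~$Q_0$. We obtain a deep $(\ell+\ell_0+1)$-block of valence greater than~$\nu$, against Lemma~\ref{valence}.
\end{proof}

\begin{lemma}\label{bounded}
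For every $\theta>1$ there is an~$\ell$ such that, for large~$u$, a connected union of pieces with heights in $[u/\theta,\theta u]$ has fewer than~$\ell$ pieces.
\end{lemma}

\begin{proof}
For each component~$C$, take a walk issued from~$C$ and stop it as soon as its level exceeds $\max(a_C,2c\theta^2d_C)$. Apply Lemma~\ref{escape} to it, with $\rho'>2c\theta^2d_C$. Choose~$B$ valid for all these walks, and $\epsilon>0$ such that $(1+\epsilon)^3\rho'<\rho''$ for all of them.

If~$\ell$ is large, in terms of~$\theta$ only, any~$\ell$ pieces with heights in $[u/\theta,\theta u]$ include $NB+1$ pieces over the same~$C$ whose heights lie in an interval $[v,(1+\epsilon)v]$, with $v\geq u/\theta$. Suppose that the union of the~$\ell$ pieces is connected, and let~$t_0$ be the time of one of its points. All of its times are within $\ell e^{c\theta u}$ of~$t_0$.

Each of the $NB+1$ pieces has a point over~$T_C$, at which
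$$e^{2c\theta u}\leq e^{\rho'v/d_C}\leq|z|^{-\rho'}\leq e^{(1+\epsilon)\rho'v/d_C},\qquad |z|^{-\rho''}\geq e^{(1+\epsilon)^3\rho'v/d_C}.$$
These points lead to at least $N+1$ disjoint lifted plaques. For large~$u$, the value $t_0+\exp((1+\epsilon)^2\rho'v/d_C)$ is taken on each of them. All of this happens within a block whose size is bounded independently of~$u$, which contradicts Lemma~\ref{valence}.
\end{proof}

\begin{prop}\label{conservation}
There is an~$\ell_1$ such that every point~$\xi$ of a sufficiently deep piece belongs to an $\ell_1$-block that has exactly~$\nu$ points with the time of~$\xi$.
\end{prop}

\begin{proof}
Let~$u$ be the height of the piece, and~$Q_0$ an $\ell_0$-block of valence~$\nu$ containing it. Let $\theta=c^{2\ell_0+5}$. Consider the union of the pieces with heights in $[u/\theta,\theta u]$, and let~$Q$ be its connected component containing~$Q_0$. By Lemma~\ref{bounded}, $Q$ is an $\ell_1$-block, with~$\ell_1$ independent of~$\xi$.

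A boundary point of~$Q$ also lies on a piece whose height is outside $[u/\theta,\theta u]$. By Lemma~\ref{heights}, its time is not in~$t(Q_0)$. Since~$Q$ is compact and~$t$ is a local biholomorphism, the number of points of~$Q$ with a given time is constant on the connected set~$t(Q_0)$. This number is at least~$\nu$, and equals~$\nu$ by Lemma~\ref{valence}.
\end{proof}

\begin{prop}\label{quotient}
There is a finite map $\Pi:(S,p)\to(S',p')$ of degree~$\nu$ onto a normal germ, unramified away from~$p$, that sends~$X$ to a holomorphic vector field~$X'$. Any two points in a fiber of~$\Pi$ are joined by a path of time zero.
\end{prop}

\begin{proof}
For points close to~$p$ and different from it, write $\xi\sim\eta$ if they have lifts with the same time in a common $\ell_1$-block. By Proposition~\ref{conservation} and Lemma~\ref{valence}, each~$\xi$ is related to exactly~$\nu$ points. Moreover, near~$p$, the relation does not change if we replace~$\ell_1$ by $2\ell_1+2$. It is therefore an equivalence relation. By~(P1), the class of~$\xi$ tends to~$p$ with~$\xi$.

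If $\xi\sim\eta$, continuing the nearby solutions along the same times gives a local biholomorphism~$\phi$ that preserves~$X$ and sends~$\xi$ to~$\eta$. A point~$\xi'$ close to~$\xi$ is joined to~$\phi(\xi')$ within an $(\ell_1+2)$-block, so $\xi'\sim\phi(\xi')$. The classes are thus locally described by~$\nu$ holomorphic maps with disjoint graphs.

Embed $(S,p)$ in some $(\CC^e,0)$. For each monomial~$f$ of degree between~$1$ and~$\nu$, the function $\xi\mapsto\sum_{\eta\sim\xi}f(\eta)$ is holomorphic away from~$p$ and tends to zero at~$p$. It is holomorphic at~$p$ by normality. These power sums determine the class of~$\xi$, and they vanish simultaneously only at~$p$. They define a finite map. Let~$S'$ be the normalization of its image, and $\Pi:S\to S'$ the induced map.

The generic fibers of~$\Pi$ are the classes. By continuity, so are all the fibers other than~$\{p\}$. Hence~$\Pi$ has degree~$\nu$ and is locally injective away from~$p$. Since the maps~$\phi$ preserve~$X$, the vector field descends to $S'\setminus\{p'\}$, and it extends to~$p'$ by normality.
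\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We argue by induction on~$N$. If $\nu=1$, and in particular if $N=1$, the result follows from Proposition~\ref{nested} and Theorem~\ref{guillot}.

If $\nu>1$, consider the quotient of Proposition~\ref{quotient}. The foliation of~$X'$ has no separatrix through~$p'$, since its preimage would contain one through~$p$. In a small neighborhood of~$p'$, paths of time zero lift to paths of time zero. If those issued from~$\Pi(\xi)$ have~$N'$ endpoints, those issued from~$\xi$ have at least~$\nu N'$, for they reach all the points of the corresponding fibers. The orbits of~$X'$ through the images of the points of~$\Lambda$ thus have at most~$N/\nu$ determinations. By induction, $X'$ covers a Kato germ with degree at most~$N/\nu$, and we compose this covering with~$\Pi$.
\end{proof}

Together with Proposition~\ref{accumulate}, this proves Theorem~A. For the converse stated in the Introduction, notice that a covering of a Kato germ sends separatrices to separatrices, and paths of time zero to closed paths.

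\begin{exem}\label{double}
The contraction $(z,w)\mapsto(z^3,z^2(1+w))$ preserves $z\,\partial/\partial w$ and defines a Kato surface with a vector field. Its rational curves are those of~\cite[Ex.~8a]{G1}:
$$C_0^2=C_2^2=-3,\quad C_1^2=-2,\quad C_0\cdot C_1=2,\quad C_0\cdot C_2=1,\quad C_1\cdot C_2=0.$$
Since~$C_1$ has even intersection with the three curves, a neighborhood of their union has a double covering ramified along~$C_1$. The preimage of~$C_0$ is irreducible. It meets the preimage of~$C_1$ twice, and it meets two disjoint copies of~$C_2$. It thus gives a vertex of degree four, which Kato germs do not have~\cite[Prop.~6]{G1}. After contraction, we obtain a vector field without separatrices whose solutions have at most two determinations. By Theorem~A, none of the non-constant ones passing near the singular point is single-valued.
\end{exem}

\section{Real trajectories and entire solutions}\label{sec:global}

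We now prove Theorem~B. In its first part, let~$S^+$ be the union of the forward trajectories issued from the given neighborhood of~$p$. It is an open set on which the real flow is defined for all positive times.

The solutions of~$X|_{S^+}$ are single-valued (compare~\cite{AFR}). Indeed, the real flow extends every local solution to a half-strip $\{\Re t>\alpha,\ \beta<\Im t<\beta'\}$. The continuation of a solution along a path is given by finitely many successive solutions defined on half-strips. The union of the first~$j$ half-strips is connected and invariant under positive translations, so it meets the next one in a connected set. These solutions therefore glue, and every path of time zero is closed.

The hypothesis of Theorem~\ref{local} thus holds with $N=1$, and Proposition~\ref{nested} applies. The domain of the solution through a point close to~$p$ contains arbitrarily large circles surrounding~$0$. Since it is invariant under positive translations, it is all of~$\CC$. The orbits meeting a small connected neighborhood of~$p$ then form a connected open set on which~$X$ is complete. By Theorem~\ref{guillot}, the minimal resolution of this open set at~$p$ is a Kato surface. The open set is compact, so it is all of~$S$.

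For the second part, let~$\phi$ be a non-constant entire solution passing through~$U$, and~$f$ a holomorphic function on~$S$. The solution accumulates at~$p$, so Proposition~\ref{nested} applies again and shows that $f\circ\phi$ is uniformly bounded on arbitrarily large circles surrounding some point. By the maximum principle and Liouville's theorem, $f\circ\phi$ is constant. If~$f$ were not constant, its level curve containing~$\phi(\CC)$ would contain a separatrix through~$p$. This proves Theorem~B.

\section{Singularities with cycles}\label{sec:cycles}

In Theorem~C, the implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Camacho's theorem~\cite{Ca}. Let~$(M,D)$ be a resolution with simple normal crossings of a small Stein representative of~$(S,p)$, and suppose that its dual graph~$\Gamma$ has a cycle. We will construct the vector field first along~$D$, and then extend it. The cycle is used only in the following lemma, which provides the indices at the corners.

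\begin{lemma}\label{indices}
For each component~$C$, let~$b_C$ be a real number greater than the number of its corners. There are positive numbers~$\kappa_{C,q}$, one for each corner~$q$ of each component~$C$, such that $\sum_q\kappa_{C,q}=b_C$ and such that $\kappa_{C,q}\kappa_{C',q}=1$ whenever~$q$ joins~$C$ and~$C'$.
\end{lemma}

\begin{proof}
Choose a spanning tree of~$\Gamma$ and an edge~$q_0$ outside it. Give the values~$s$ and~$1/s$ to the two ends of~$q_0$, and the value~$1$ to the ends of the other edges outside the tree. Let~$A(s)$ be the following symmetric matrix. Its diagonal entry at~$C$ is~$b_C$ minus the values already given at~$C$. Its other entries are~$-1$ for the edges of the tree, and~$0$ otherwise.

The matrix~$A(1)$ is positive definite, by diagonal dominance. For large~$s$, $A(s)$ has a negative diagonal entry. Hence, for some~$s$, its least eigenvalue is zero. By the Perron-Frobenius theorem, its kernel contains a vector~$(m_C)$ with positive entries. On the edges of the tree, set $\kappa_{C,q}=m_{C'}/m_C$.
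\end{proof}

Let~$E$ be an effective divisor supported on~$D$ such that $E\cdot C<0$ for every~$C$. The bundle~$\mathcal O(-E)$ is relatively ample. Set
$$\mathcal V=T_M(-\log D)\otimes\mathcal O(-E).$$
After replacing~$E$ by a large multiple, we may suppose that $H^1(M,\mathcal V(-D))=0$, that~$\mathcal V(-D)$ is generated by its global sections along~$D$, and that the degrees~$-E\cdot C$ are as large as we need.

Near a point of $C=\{y=0\}$, let~$e$ be an equation of~$E$. A section of~$\mathcal V|_C$ reads
$$e\left(A(x)\del{x}+B(x)\,y\del{y}\right),$$
where~$A$ vanishes at the corners. Taking the \emph{tangential part} $eA\,\partial/\partial x$ gives an exact sequence
$$0\to\mathcal O(-E)|_C\to\mathcal V|_C\to\mathcal T_C\to0,$$
where~$\mathcal T_C$ is the tensor product of~$\mathcal O(-E)|_C$ with the bundle of vector fields on~$C$ vanishing at the corners. Let~$n_C$ be the degree of~$\mathcal T_C$.

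If the tangential part is not zero, the \emph{index} of the section at a point is the residue of $(B/A)\,dx$. It is the Camacho-Sad index of any extension of the section. These forms define a meromorphic connection on the normal bundle of~$C$, and the indices add up to~$C^2$.

\subsection*{The vector field along~$D$}

Apply Lemma~\ref{indices} with $b_C=n_C-C^2$. At each corner~$q$, with $C=\{y=0\}$ and $C'=\{x=0\}$, fix the vector
$$s_q=e\left(x\del{x}-\kappa_{C,q}\,y\del{y}\right)$$
in the fiber of~$\mathcal V$. Its indices along~$C$ and~$C'$ are~$-\kappa_{C,q}$ and~$-\kappa_{C',q}$.

Since~$n_C$ is large, Bertini's theorem gives a section~$v_C$ of~$\mathcal T_C$ that has~$n_C$ simple zeros and that agrees at each corner with the tangential part of~$s_q$. In particular, its zeros are not corners. Since $H^1(C,\mathcal O(-E)|_C)=0$, it lifts to a section of~$\mathcal V|_C$.

Adding a section~$\beta$ of~$\mathcal O(-E)|_C$ to the lift changes the indices by the residues of the form~$\beta/v_C$. Every form on~$C$ with at most simple poles at the corners and at the zeros of~$v_C$ arises in this way. The residues of such forms are subject only to having sum zero, so we may prescribe any indices with sum~$C^2$. As $n_C-\sum_q\kappa_{C,q}=C^2$, there is a lift~$s_C$ with index~$-\kappa_{C,q}$ at each corner~$q$ and index~$1$ at each zero of~$v_C$.

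At a corner, $s_C$ and~$s_q$ have the same tangential part and the same index, so they are equal. The~$s_C$ therefore glue into a section of~$\mathcal V|_D$. This section vanishes nowhere, since $B\neq0$ at the zeros of~$v_C$.

\subsection*{The extension}

Since $H^1(M,\mathcal V(-D))=0$, the section extends to a section~$X$ of~$\mathcal V$, with no zeros near~$D$. As a vector field, $X$ is holomorphic and vanishes, near~$D$, only on~$D$. By normality it gives a holomorphic vector field on~$(S,p)$ with an isolated zero.

The singular points of its foliation on~$D$ are the corners and the zeros of the~$v_C$. The corners are saddles, whose only formal separatrices are the branches of~$D$. At a zero of~$v_C$,
$$\frac{X}{e}=(\alpha x+\alpha'y+\cdots)\del{x}+y(\alpha+\cdots)\del{y},\qquad\alpha\neq0.$$
Adding to~$X$ a section $ey(A'\partial/\partial x+B'y\,\partial/\partial y)$ of~$\mathcal V(-D)$ adds~$A'(0,0)$ to~$\alpha'$ and leaves~$X|_D$ unchanged. By global generation, we may thus arrange that $\alpha'\neq0$ at all of these finitely many points.

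Blow up one of them. In the chart $x=ry$, the foliation is generated by
$$(\alpha'+O(y))\del{r}+y(\alpha+O(y))\del{y},$$
and is regular along the exceptional curve. In the chart $y=rx$, it is generated by
$$x(\alpha+\alpha'r+O(x))\del{x}-r(\alpha'r+O(x))\del{r}.$$
This has a saddle-node at the origin, whose two formal separatrices are the exceptional curve and the strict transform of~$C$.

Hence every formal separatrix through a point of~$D$ is contained in~$D$. A formal separatrix through~$p$ would lift to one that is not. This proves Theorem~C.

\begin{rema}
The reduction of these vector fields has saddle-nodes. By Propositions~\ref{accumulate} and~\ref{structure}, none of their non-constant solutions passing near~$p$ has a bounded number of determinations. In particular, the singularity underlying a Kato germ also carries vector fields without separatrices that do not cover any Kato germ. The hypothesis of Theorem~A cannot, therefore, be replaced by one on the singularity alone.
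\end{rema}

\end{document}
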